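\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym,geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\def\pf{\noindent{\bf Proof.\quad}}
\def\epf{\hfill$\Box$\medskip}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\N{\mathcal N}
\def\D{\mathcal D}
\def\HH{\mathcal H}
\def\UU{\mathcal U}
\def\KK{\mathcal K}
\def\GG{\mathcal G}
\def\SC{\mathfrak S}
\def\PP{\mathsf P}
\def\mm{\mathsf m}
\def\ve{\varepsilon}
\def\vr{\varrho}
\def\les{\lesssim}
\def\la{\langle}
\def\ra{\rangle}
\def\tv{\tilde v}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\begin{document}

\title{Partial regularity of Ginzburg-Landau limits\\ of nematic liquid crystal flows in 2D}
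\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For any domain $\Omega\subset\R^2$ and any smooth closed target manifold, we prove that the limits of the Ginzburg-Landau approximation of the simplified Ericksen-Leslie system are regular outside a closed set which is finite at every time, and that the convergence is strong outside this set. The proof rests on an interior bound for the velocity in $L^p_tC^0_x$, $p<2$, which depends only on the energy and remains valid through bubbling. This bound is derived from a quantitative Sard theorem for the energies of bubble trees.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^2$ be a domain, $Q_T=\Omega\times(0,T)$ with $T<\infty$, and let $\N\subset\R^L$ be a smooth closed submanifold with second fundamental form $A$. We study the simplified Ericksen-Leslie system for a velocity $u$, a pressure $P$ and a director $v:Q_T\to\N$:
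\begin{equation}\label{EL}
\begin{cases}
u_t+u\cdot\nabla u-\Delta u+\nabla P=-\nabla\cdot(\nabla v\odot\nabla v),\qquad \nabla\cdot u=0,\\
v_t+u\cdot\nabla v=\Delta v+A(v)(\nabla v,\nabla v),
\end{cases}
\end{equation}
where $(\nabla v\odot\nabla v)_{ij}=\partial_iv\cdot\partial_jv$. Two targets come from physics.
\begin{enumerate}
\item[(1)] The sphere $\mathbb S^2$ gives the uniaxial model of Lin \cite{Lin}. Lin, Lin and Wang \cite{LLW} and Hong \cite{Hong} constructed global solutions with finitely many singular times, and singularities do occur \cite{LLWWZ}.
\item[(2)] The manifold of orthonormal pairs in $\R^3$ gives the biaxial model, see \cite{LiLW}.
\end{enumerate}

The Ginzburg-Landau approximation of Lin and Liu \cite{LL} replaces the constraint $v\in\N$ by a penalty. Fix a smooth function $F$ on $\R^L$ which equals $\dist^2(\cdot,\N)$ near $\N$, is positive off $\N$, and is constant outside a compact set. For $\ve>0$ and $\R^L$-valued $v$, put $F_\ve=\ve^{-2}F(v)$ and $n=\ve^{-2}\nabla F(v)$. For $\ve=0$ and $\N$-valued $v$, put $F_0=0$ and $n=-A(v)(\nabla v,\nabla v)$. In both cases let
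$$e=\tfrac12|\nabla v|^2+F_\ve,\qquad h=\Delta v-n .$$
The approximate system, which is \eqref{EL} when $\ve=0$, reads
\begin{equation}\label{GL}
\begin{cases}
u_t+u\cdot\nabla u-\Delta u+\nabla P=-\nabla\cdot(\nabla v\odot\nabla v),\qquad \nabla\cdot u=0,\\
v_t+u\cdot\nabla v=h.
\end{cases}
\end{equation}

Kortum \cite{K}, for $\mathbb S^2$ on the torus, and Du, Huang and Wang \cite{DHW}, for every $\N$ on bounded domains, showed that solutions of \eqref{GL} subconverge to weak solutions of \eqref{EL}. Their arguments work on almost every time slice and give no open set on which the limit is regular. The purpose of this paper is to determine the regularity of these limits. This also answers, in dimension two, the question of Lin and Wang \cite[Question 2.5(1)]{LW} on the size of the support of the defect measures.

\begin{definition}
A distributional solution of \eqref{GL} is called regular if all spatial derivatives of $u$ and $v$, of order $\ge0$, are locally bounded. It has energy at most $E_0$ if
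\begin{equation}\label{E0}
|v|\le E_0,\qquad \mathop{\rm ess\,sup}_t\int_\Omega(e+|u|^2)+\int_{Q_T}(|h|^2+|\nabla u|^2)\le E_0 .
\end{equation}
\end{definition}

The momentum equation is tested with divergence-free fields, and nothing is assumed about $P$. The approximate solutions in \cite{DHW} satisfy \eqref{E0} uniformly in $\ve$, by the energy inequality and the maximum principle. They subconverge in $L^2(Q_T)$, and they are regular by Lemma \ref{serrin}. So our first theorem applies to them.

\begin{theorem}\label{main}
Let $0\le\ve_k\to0$, and let $(u^k,v^k)$ be regular solutions of \eqref{GL} in $Q_T$, with $\ve=\ve_k$ and energy at most $E_0$, which converge to $(u,v)$ in $L^2_{\rm loc}$. After passing to a subsequence, there is a relatively closed set $\Sigma\subset\Omega\times(0,T]$ with the following properties.
\begin{enumerate}
\item[(i)] For every $t\in(0,T]$, the slice $\Sigma_t$ has at most $C(\N)E_0$ points.
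\item[(ii)] Every point outside $\Sigma$ has a neighborhood in $\Omega\times(0,T]$ on which $(u,v)$ solves \eqref{EL} and has bounded spatial derivatives of all orders, $\nabla v^k\to\nabla v$ in $L^2$, and $F_{\ve_k}\to0$ in $L^1$.
\item[(iii)] $u^k\to u$ in $L^p(0,T;C(\overline{\Omega'}))$ for all $1\le p<2$ and $\Omega'\Subset\Omega$.
\end{enumerate}
\end{theorem}

A constant sequence with $\ve_k=0$ gives the next statement. It settles the interior part of \cite[Question 2.8(1)]{LW}, for every target.

\begin{corollary}
A regular solution of \eqref{EL} in $Q_T$ with energy at most $E_0$ stays regular up to time $T$, except at no more than $C(\N)E_0$ points of $\Omega$.
\end{corollary}

For the harmonic map heat flow, such results are due to Struwe \cite{S} and Chen and Struwe \cite{CS}. Struwe's argument uses a local energy inequality. For \eqref{GL} this inequality contains the flux $\int|u||\nabla v|^2$, which \eqref{E0} fails to control by a logarithm, because $H^1\not\subset L^\infty$. So the fluid might carry a small bubble through a whole open set in a very short time. (The preprint \cite{DMS} claims a stronger result for $\mathbb S^2$. The proof of its Proposition 4.4 bounds a sum of suprema in time by the supremum of the sum, and so passes over this point.) We remove the difficulty by an a priori estimate. Write
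$$[u]_{\alpha,\Omega'}=\sup_{\Omega'}|u|+\sup_{x\neq y\in\Omega'}|u(x)-u(y)|\log^\alpha\big(2+|x-y|^{-1}\big).$$

\begin{theorem}\label{vel}
Let $\ve\ge0$, and let $(u,v)$ be a regular solution of \eqref{GL} in $Q_T$ with energy at most $E_0$. For all $1<p<2$, $\alpha\ge0$ and $\Omega'\Subset\Omega$,
$$\int_0^T[u(t)]_{\alpha,\Omega'}^p\,dt\le C(\N,F,E_0,T,\Omega,\Omega',p,\alpha).$$
\end{theorem}

The main observation concerns the energy above frequency $1/R$. When all bubbles are much smaller than $R$, this energy is almost nonincreasing in time, and it is close to the energy of an almost harmonic bubble tree. We show in Theorem \ref{sard} that the energies of such trees form a very thin set. An almost monotone function can lose very little while it lies in a thin set. Hence the dissipation at high frequencies is small on average in time, and this bounds $u$.

Theorem \ref{sard} takes the place of quantization estimates, which are known for $\mathbb S^2$ \cite{Top} and for simple bubble trees in analytic targets \cite{Rup}. It combines Yomdin's theorem \cite{Y} with a Lyapunov-Schmidt reduction, in the spirit of \cite{Sim}, that is nearly uniform in the lengths of the necks. The neck analysis of Section 2 adapts standard arguments from \cite{DT,QT,LW98} and uses the Pohozaev identity as in \cite{DHW}. The study of energy flux across a frequency follows the idea of \cite{CET}.

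All our results are interior. We do not claim that the defect measure vanishes, or that the limit in Theorem \ref{main} has finitely many singular times.

We write $\|\cdot\|_p$ for the $L^p$ norm in space, $\|\cdot\|=\|\cdot\|_2$, and $\la\cdot,\cdot\ra$ for the $L^2$ product. Implicit constants may depend on $\N$, $F$ and $E_0$, but never on $\ve$. We regard $B_6$ as a subset of $\T^2=\R^2/(20\mathbb Z)^2$.

\section{Neck estimates for inhomogeneous Ginzburg-Landau equations}

In this section and the next, $v$ is a smooth map on $B_6$ with $|v|\le E_0$, $\int e\le E_0$ and $h\in L^2$. The stress tensor $\sigma(v)=\nabla v\odot\nabla v-e\,\mathbb I_2$ satisfies
\begin{equation}\label{stress}
\dv\sigma(v)=(\nabla v)^Th,\qquad \tr\sigma(v)=-2F_\ve .
\end{equation}
Since $|\nabla F|^2\les F$, we have $\|\nabla F(v)\|\les\ve$. Thus $\|n\|\les1/\ve$ if $\ve>0$. We will assume
\begin{equation}\label{small}
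\ve(1+\|h\|)\le c_0 .
\end{equation}
When \eqref{small} fails, we simply have $\|n\|+\|\Delta v\|\les1+\|h\|$. Fix a small tubular neighborhood of $\N$ in which $F=\dist^2(\cdot,\N)$, and let $\Pi$ be the nearest point projection.

\begin{lemma}\label{loc}
For every sufficiently small $\kappa_0>0$ there is $c_0>0$ such that \eqref{small} implies the following. For $x\in B_{11/2}$, the value $v(x)$ lies in the tubular neighborhood and $\int_{B_\ve(x)}e\le\kappa_0$. For concentric disks $B_r\subset B_{2r}$ contained in $B_{11/2}$,
\begin{align}
\|n\|_{L^2(B_r)}&\le C\Big(\|h\|_{L^2(B_{2r})}+\|\nabla v\|^2_{L^4(B_{2r})}+\frac\ve r\|n\|_{L^2(B_{2r})}\Big),\label{nest}\\
\|\nabla^2v\|_{L^2(B_r)}&\le C\Big(\|h\|_{L^2(B_{2r})}+\frac1r\Big(\int_{B_{2r}}e\Big)^{1/2}\Big)\quad\text{if }\int_{B_{2r}}e\le\kappa_0 .\label{H2}
\end{align}
The constant $C$ and the smallness of $\kappa_0$ depend only on $\N$.
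\end{lemma}

\pf If the first assertion failed, there would be counterexamples $v_j(x_j+\ve_j\,\cdot)$ converging in $H^1_{\rm loc}\cap C^0_{\rm loc}$ to a bounded solution of $\Delta V=\nabla F(V)$ on $\R^2$ with finite energy. Its stress is integrable and divergence-free, so $\int\tr\sigma(V)=0$. Then $F(V)=0$ and $V$ is harmonic. Hence $V$ is a constant in $\N$, a contradiction.

Put $w=\Pi(v)$ and $\nu=v-w$. Then $n\perp T_w\N$, $\nu=\ve^2n/2$ and $F_\ve=\ve^2|n|^2/4$. Also $I-\frac12\nabla^2F(v)$ differs from the projection onto $T_w\N$ by $O(|\nu|)$. For $\ve>0$ this gives $\Delta F_\ve\ge n\cdot(n+h)-C|n||\nabla v|^2$. Therefore
$$|n|^2\le2\Delta F_\ve+C(|h|^2+|\nabla v|^4),$$
which is also true for $\ve=0$. Testing with the square of a cutoff function $\eta$ proves \eqref{nest}. It also bounds $\int\eta^2|\nabla^2v|^2$ by $C\int\eta^2(|h|^2+|\nabla v|^4)+Cr^{-2}\int_{B_{2r}}e$. The inequality
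$$\int\eta^2|\nabla v|^4\le C\int_{B_{2r}}|\nabla v|^2\cdot\int\big(\eta^2|\nabla^2v|^2+|\nabla\eta|^2|\nabla v|^2\big)$$
then yields \eqref{H2}. \epf

We keep the notation $w,\nu$. Let $\tau(w)=\Delta w+A(w)(\nabla w,\nabla w)$, and let $h^\top$ be the part of $h$ tangent at $w$. Differentiating the relation $\nu\perp T_w\N$ twice gives
\begin{equation}\label{tau}
|\tau(w)-h^\top|\les|\nabla w||\nabla\nu|+|\nu|\big(|\nabla^2w|+|\nabla w|^2\big).
\end{equation}

From now on we assume \eqref{small} and
\begin{equation}\label{ann}
\int_{B_6\setminus B_1}e\le\kappa_0 .
\end{equation}
For $x\in\overline{B_5}$ let $r(x)$ be the largest $r\le1$ with $\int_{B_r(x)}e\le\kappa_0$. This function is positive, Lipschitz, and at least $\ve$. Choose $x_1,x_2,\dots$ successively, so that $x_i$ minimizes $r(x)$ among the points whose disk $B_{r(x)}(x)$ misses the disks already chosen. Put $\lambda_i=r(x_i)$. Each chosen disk has energy $\kappa_0$ or radius $1$, so the process stops after at most $N=N(\N,E_0)$ steps. Define
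$$\vr(x)=\min_i\big(|x-x_i|+\lambda_i\big),\qquad \SC=\{\lambda_i\}\cup\{|x_i-x_j|:i\ne j\}\cup\{(1+\|h\|)^{-1}\}.$$
Level sets of $\vr$ are taken inside $B_5$. The set $\{\vr\le s\}$ is covered by $N$ disks of radius $s$, and $\{\vr\le\frac12\}\subset B_{5/2}$ by \eqref{ann}.

The first chosen disk that meets $B_{r(x)}(x)$ has radius at most $r(x)$, so $\vr\le3r$. Hence \eqref{H2} applies to the \emph{Whitney disks} $B_{\vr(x)/20}(x)$. We always use covers by such disks with bounded overlap, and $O(1)$ of them cover $\{s\le\vr\le2s\}$. In particular,
\begin{equation}\label{crude}
\|\nabla^2v\|_{L^2(\vr\ge s)}+\|n\|_{L^2(\vr\ge s)}\les\|h\|+1/s .
\end{equation}

\begin{lemma}\label{neck}
If $\kappa_0=\kappa_0(\N)$ is small enough, the following holds. Suppose $s_-<s_+\le(1+\|h\|)^{-1}$ and $\SC\cap(s_-,s_+)=\emptyset$. Then for $s_-\le s\le s_+$,
$$\Big(\int_{\{s\le\vr\le2s\}}(e+s^2|\nabla^2v|^2)+\int_{\{\vr\le s\}}F_\ve\Big)^{1/2}\les\Big(\frac s{s_+}\Big)^{9/10}+\Big(\frac{s_-}s\Big)^{1/2}.$$
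\end{lemma}

\pf By \eqref{crude} we may assume $100s_-\le s\le s_+/1000$. The centers with $\lambda_i\le s_-$ form \emph{clusters} of diameter at most $s_-$, at mutual distance at least $s_+$. If there are none, the sets in question are empty. Otherwise $\ve\le s_-$. Put the origin at one such center, so that $|\vr(x)-|x||\le s_-$ for $|x|\le s_+/4$.

For $10s_-\le2^j\le s_+/100$, set
$$A_j=B_{2^{j+1}}\setminus B_{2^j},\qquad y_j=\Big(\int_{A_j}e\Big)^{1/2},\qquad \beta_j=(2^j/s_+)^{9/10}+(s_-/2^j)^{1/2}.$$
Sums will run over these indices, and $C_1$ denotes constants depending only on $\N$. We have $y_j\le C_1\sqrt{\kappa_0}$. By \eqref{nest}, \eqref{H2} and Ladyzhenskaya's inequality,
$$2^j\|\Delta v\|_{L^2(A_j)}\le C_1\sqrt{\kappa_0}\sum_{|i-j|\le1}y_i+C\beta_j,\qquad\int_{A_j}F_\ve\les\ve^24^{-j}\le\beta_j^2 .$$
Let $v^*$ be $v$ minus its mean on circles about $0$. In cylindrical coordinates, the Green function for the nonzero Fourier modes decays like $e^{-|t|}$. Cutting off $v^*$ at both ends of the neck, we get
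$$\|\nabla v^*\|_{L^2(A_j)}\le C_1\sum_i2^{-|i-j|}2^i\|\Delta v\|_{L^2(A_i)}+C\beta_j .$$
Testing \eqref{stress} with $x$ on $B_r$ gives
$$\frac r2\int_{\partial B_r}|\partial_rv|^2+2\int_{B_r}F_\ve\le r\int_{\partial B_r}\Big(\frac12|\nabla v^*|^2+F_\ve\Big)+\|h\|\,\big\||x|\nabla v\big\|_{L^2(B_r)}.$$
For $r\le2^{j+1}$, the square root of the last term is at most
$$\|h\|^{1/2}\Big(Cs_-+2\sum_{i\le j}2^iy_i\Big)^{1/2}\le\sqrt{\kappa_0}\sum_{i\le j}2^{i-j}y_i+C\beta_j .$$
We integrate against $dr/r$ over $[2^j,2^{j+1}]$ and use $\sum_i2^{-|i-j|}\beta_i\le C_1\beta_j$. The result is
$$y_j+\Big(\int_{B_{2^j}}F_\ve\Big)^{1/2}\le C_1\sqrt{\kappa_0}\sum_i2^{-|i-j|}y_i+C\beta_j .$$
For small $\kappa_0$ this bounds $\max_jy_j/\beta_j$. The lemma now follows from \eqref{H2}. \epf

\section{Energy levels of bubble trees}

For $0<\theta<1$, call $r>0$ \emph{$\theta$-isolated} if $r\le\theta(1+\|h\|)^{-1}$ and $\SC\cap(\theta r,r/\theta)=\emptyset$. Let $\KK_\theta$ be the set of all numbers $\int_{\{\vr\le r\}}e$, where $\ve$, $v$ and $\vr$ are as in Section 2 and $r$ is $\theta$-isolated. This set depends only on $\N,F,E_0$ and $\theta$.

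\begin{theorem}\label{sard}
For every $\delta>0$, the set $\KK_\theta$ can be covered by $C_\delta\theta^{-\delta}$ intervals of length $\theta^{1/10}$.
\end{theorem}

We will use Yomdin's quantitative Sard theorem \cite{Y} in the following form. \emph{If $\Phi$ is a real function on the unit ball of $\R^m$ with $\|\Phi\|_{C^k}\le M$, and $0<\omega\le M$, then $\Phi(\{|\nabla\Phi|\le\omega\})$ can be covered by $C(m,k)(M/\omega)^{m/k}$ intervals of length $\omega$.}

\medskip
\pf We may take $\theta$ small. Put $\ell=\log(1/\theta)$. We will reduce the problem to $\ell^C$ functions of a bounded number of variables.

\smallskip
\noindent{\it Step 1: cutting the long necks.} Lemma \ref{neck} gives $\int_{\{\vr\le8r\}}F_\ve\les\theta$. Rescale a Whitney disk that meets $\{\vr\le4r\}$ to unit size. Since $\ve\le\vr$, we then have $\|\nu\|\les\theta^{1/2}$ and $\|\nu\|_{H^2}\les1$ on it. Interpolation and \eqref{tau} give, on the rescaled disk,
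\begin{equation}\label{proj}
\|\nu\|_{W^{1,4}}+\|\tau(w)\|\les\theta^{1/8}.
\end{equation}

Split $\SC\cap(0,r)$ into chains by cutting at each gap of ratio greater than $\theta^{-2}$. For a chain $\SC'$ put $r_-=\theta\min\SC'$ and $r_+=\theta^{-1}\max\SC'$. Both radii are $\theta$-isolated, and $r_-/r_+\ge\theta^C$. For each cluster at level $r_+$, take a disk of radius $r_+$ about it. Remove a disk of radius $r_-$ about each cluster at level $r_-$ inside it, and call what remains a \emph{piece}. There are boundedly many pieces. By Lemma \ref{neck}, their energies add up to $\int_{\{\vr\le r\}}e+O(\theta)$.

On the dyadic annuli bordering a piece, $w$ has oscillation $O(\theta^{1/2})$. Using cutoff functions and $\Pi$, join $w$ to constants across these annuli. Mark the holes and those disks $B_{\lambda_i}(x_i)$ of the cluster with $\lambda_i\in\SC'$. Relabel the marked disks as $B_{\lambda_i}(x_i)$, and normalize so that $x_1=0$ and $r_+=1$. We obtain a \emph{model map} $w:\T^2\to\N$ with at most $N$ marked disks, where $\theta^C\le\lambda_i\le1$ and $\lambda_i\le|x_i-x_j|\le1$ for $j\ne i$.

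Let $\vr$ now be defined by these disks; on the piece it is comparable to the old $\vr$. Lemma \ref{neck} and \eqref{crude} give
\begin{equation}\label{M1}
\big\||\nabla w|+s|\nabla^2w|\big\|_{L^2(s\le\vr\le2s)}\les\beta(s):=\max_{s'\in\SC'}\min(s/s',s'/s)^{1/2}.
\end{equation}
A piece is covered by $O(\ell)$ Whitney disks. So, by \eqref{proj}, its energy is within $\theta^{1/9}$ of $E(w)=\frac12\int|\nabla w|^2$, and
\begin{equation}\label{M2}
\|\vr\,\tau(w)\|\le\theta^{1/9},\qquad\Big|\int\sigma(w):\nabla Y\Big|\le\theta^{1/9}\|\nabla Y\|_\infty
\end{equation}
for every Lipschitz vector field $Y$. To see the second inequality, subtract $Y(0)$, cut off $Y$ across the outer annulus, and join it to constants across the inner annuli. The new field $Y'$ satisfies $\|\nabla Y'\|_\infty\les\|\nabla Y\|_\infty$. By \eqref{stress}, $|\int\sigma(v):\nabla Y'|\les\theta\|\nabla Y\|_\infty$. Finally, $\sigma(v)-\sigma(w)$ has $L^1$ norm $O(\ell\theta^{1/8})$ on the piece, and both tensors have $L^1$ norm $O(\theta)$ on the annuli.

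Since the number of pieces is bounded, it suffices to prove the covering property for the energies of model maps.

\smallskip
\noindent{\it Step 2: fixing the geometry.} Sort the model maps into $\ell^C$ classes. Within a class, the radii $\lambda_i$ and the elements of $\SC'$ agree in number and up to a factor $2$, and the vectors $x_i-x_j$ agree up to relative error $\ell^{-7}$. Fix a class, and let $x_i,\lambda_i,\vr,\beta$ refer to one member. Every member has centers $x_i+a_i$, where $a_1=0$ and
$$|a|:=\max_{i\ne j}\frac{|a_i-a_j|}{|x_i-x_j|}\le\ell^{-7}.$$
With $\rho_i^2=|x-x_i|^2+\lambda_i^2$ and a cutoff function $\chi$ of $B_3$ in $B_4$, put
$$\vartheta_i=\rho_i^{-2}\Big/\sum_j\rho_j^{-2},\qquad Y_a=\chi\sum_ia_i\vartheta_i,\qquad\Psi_a={\rm id}+Y_a .$$
We have $|\nabla^m\vartheta_i|\les\vr^{2-m}\rho_i^{-2}$. Also $|a_i-a_j|\les|a|\rho_i(x)$ if the index $j$ attains $\vr(x)$. Hence $|Y_a-a_i|\les|a|\rho_i$, and $|\nabla^mY_a|\les|a|\vr^{1-m}$ for $m\ge1$. For small $|a|$, the map $\Psi_a$ is therefore a diffeomorphism. For each member, $W=w\circ\Psi_a$ satisfies \eqref{M1} with the fixed $\vr$ and $\beta$. Moreover
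$$E(w)=\mathcal E(a,W):=\frac12\int g_a^{ij}\,\partial_iW\cdot\partial_jW,\qquad g_a=\det(\nabla\Psi_a)(\nabla\Psi_a)^{-1}(\nabla\Psi_a)^{-T}.$$

\noindent{\it Step 3: a bounded number of averages.} We claim that for each $\kappa>0$ there are $O_\kappa(1)$ disks, on each of which $\vr$ is at most $C_\kappa$ times the radius, with the following property. If $\mm\xi$ is the list of the averages of $\xi$ over these disks, then for all $\xi\in H^1(\T^2)$ and all $W$ satisfying \eqref{M1},
\begin{equation}\label{coer}
\int|\nabla W|^2|\xi|^2\le\kappa\|\nabla\xi\|^2+C_\kappa|\mm\xi|^2,\qquad\|\xi/\vr\|\les\ell^{3/2}\big(\|\nabla\xi\|+|\mm\xi|\big).
\end{equation}
First take the disks with center $x_i$ and radius $\max(s',\lambda_i)$, for $s'\in\SC'$. Let $D$ be a Whitney disk on which $\vr\approx s$, and put $\xi_D=|D|^{-1/4}\|\xi\|_{L^4(D)}$. Then $\int_D|\nabla W|^2|\xi|^2\les\beta(s)^2\xi_D^2$. Comparing averages over disks of doubling radii gives
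$$\xi_D\les|\mm\xi|+\big(1+|\log\beta(s)|\big)\|\nabla\xi\| .$$
Summing the squares over the $O(\ell)$ Whitney disks proves the second inequality. It also shows that the disks with $\beta(s)\le\kappa'$ contribute at most $C\kappa'(\|\nabla\xi\|^2+|\mm\xi|^2)$ to the first. Only $O_{\kappa'}(1)$ Whitney disks remain. By Rellich's theorem, on each of them $\xi_D$ is bounded by an arbitrarily small multiple of $\|\nabla\xi\|$ plus a constant times the averages over a fixed finite family of subdisks. Adding these subdisks proves the claim.

\smallskip
\noindent{\it Step 4: reduction to finite dimensions.} Let $X=H^2(\T^2,\R^L)$ and $X'=L^2(\T^2,\R^L)$, with the norms
$$\|\xi\|_X=\|\xi/\vr\|+\|\nabla\xi\|+\|\vr\nabla^2\xi\|,\qquad\|f\|_{X'}=\|\vr f\| .$$
Rescaling the Whitney disks shows that $\|\xi\|_\infty+\|\vr^{1/2}\nabla\xi\|_4\les\|\xi\|_X$. Extend $A$ smoothly to $\R^L$ with compact support, and set
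$$\GG(a,y,W)=\partial_i(g_a^{ij}\partial_jW)+g_a^{ij}A(W)(\partial_iW,\partial_jW)-M\,\mm^*(\mm W-y).$$
Here $\mm^*$ is the $L^2$ adjoint of $\mm$, and $M$ is a constant. The map $\GG$ is smooth with values in $X'$. Its derivatives of each positive order are bounded, independently of $\theta$, within a fixed distance of the points $(a,\mm W,W)$ given by members of the class. At these points $\|\GG\|_{X'}\les\theta^{1/9}$, by \eqref{M2}.

Fix $\kappa$ small and then $M$ large. For small $|a|$ and any $W$ satisfying \eqref{M1}, the operator $\mathcal L=\partial_W\GG$ obeys
$$-\la\mathcal L\xi,\xi\ra\ge\tfrac12\|\nabla\xi\|^2-C\int|\nabla W|^2|\xi|^2+M|\mm\xi|^2\ge\tfrac14\|\nabla\xi\|^2+|\mm\xi|^2 .$$
The Lax-Milgram lemma, \eqref{coer} and the $H^2$ estimate on Whitney disks show that $\mathcal L:X\to X'$ is invertible, with $\|\mathcal L^{-1}\|\les\ell^3$. Condition \eqref{M1} is convex, so the same holds for the average of $\mathcal L$ along a segment. Thus any two members satisfy
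$$\|W-W'\|_X\les\ell^3\big(|a-a'|+|\mm W-\mm W'|+\theta^{1/9}\big).$$

Divide the class into $\ell^C$ subclasses in which $\mm W$ varies by at most $\ell^{-7}$. In a subclass, $W$ varies by $O(\ell^{-4})$ in $X$. Fix one member $(a_0,W_0)$. For $(a,y)$ within $c\ell^{-6}$ of $(a_0,\mm W_0)$, the contraction principle gives a unique solution $\Gamma(a,y)$ of $\GG(a,y,\Gamma)=0$ within $c'\ell^{-3}$ of $W_0$. Differentiating this equation gives $\|D^k\Gamma\|\le C_k\ell^{C_k}$ for $k\ge1$. Every member of the subclass satisfies
$$\|W-\Gamma(a,\mm W)\|_X\les\ell^3\theta^{1/9}.$$

Put $\Phi(a,y)=\mathcal E(a,\Pi\circ\Gamma(a,y))$, so that $\|\Phi\|_{C^k}\le C_k\ell^{C_k}$. At a member, the derivative of $\mathcal E(a,\Pi\circ W)$ in the direction $(\dot a,\xi)$ is
$$-\int\sigma(w):\nabla(Y_{\dot a}\circ\Psi_a^{-1})-\int\tau(w)\cdot(\xi\circ\Psi_a^{-1})=O(\theta^{1/9})\big(|\dot a|+\|\xi\|_X\big),$$
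by \eqref{M2}. Consequently $|\Phi-E(w)|+|\nabla\Phi|\le\theta^{1/10}$ at $(a,\mm W)$. The number of variables $(a,y)$ is bounded independently of $\theta$, so the norm on them is uniformly equivalent to a Euclidean one. Yomdin's theorem with $k$ large covers the energies in the subclass by $C_\delta\theta^{-\delta}$ intervals of length $\theta^{1/10}$. There are only $\ell^C$ subclasses in all, and the proof is complete. \epf

\section{Estimates on the velocity}

Let $(u,v)$ be a regular solution of \eqref{GL} in $B_6\times I$, $|I|\le1$, with energy at most $E_0$. By exhaustion, we may assume that $I$ is compact and that the solution is regular on a larger interval. All functionals below are then Lipschitz in $t$. Put $\D=\|h\|^2+\|\nabla u\|^2$.

Let $\chi$ be a cutoff function of $B_3$ in $B_{7/2}$, and $\chi_1$ one of $B_4$ in $B_{9/2}$. On $\T^2$ define
$$V=\chi v,\qquad H=\chi h,\qquad U=\nabla^\perp\Delta^{-1}(\chi\curl u),\qquad k=\chi u-U,$$
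where $\Delta^{-1}$ ignores the mean. Computing the divergence and curl of $k$ shows that $\|k\|_{W^{1,q}}\les\|u\|_q$ for $q=2,4$, and that $k$ is harmonic in $B_3$. In particular $\|k\|_{C^1(B_{11/4})}\les1$. The vorticity equation and \eqref{stress} give
\begin{equation}\label{Ueq}
U_t-\Delta U+\nabla\pi=-(\nabla v)^TH-\chi u\cdot\nabla u+f,\qquad\|\pi\|_{4/3}+\|f\|_{4/3}\les\sqrt\D .
\end{equation}
Indeed, $\pi$ and $f$ arise by applying operators of order $-1$ to multiples of $(\nabla v)^Th+u\cdot\nabla u\in L^1$, and operators of order $0$ to multiples of $\curl u\in L^2$.

\begin{proposition}\label{prop}
If \eqref{ann} holds for all $t\in I$, then $\int_I[u]_{\alpha,B_1}^p\,dt\le C(\N,F,E_0,p,\alpha)$ for $1<p<2$ and $\alpha\ge0$.
\end{proposition}

Assume \eqref{ann} for the rest of this section. Whether or not \eqref{small} holds, we have
\begin{equation}\label{out}
\|\nabla^2v\|_{L^2(B_5\setminus B_{5/2})}\les1+\|h\| .
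\end{equation}

We use a frequency scale $R$ and an absolute constant $\gamma\le1/100$. The symbol $O^*(R^a)$ means $O(R^{a-c\gamma})$, where $c$ is absolute. We fix $\gamma$ so small that $c\gamma\le1/10$ in all the occurrences below, and we put $K=3/\gamma$. Let $0<\delta\le\gamma/10$; constants may now depend on $\delta$. In the next three lemmas $R$ is small in terms of $\delta$, and
$$\ve\le R^K,\qquad R_1=R^{1+\delta},\qquad R_2=R^{1+3\delta},\qquad\Lambda=R^{-\delta/2}.$$

Let $\varphi$ be a radial cutoff function of $B_1$ in $B_2$, and let $\varphi_s$ be the Fourier multiplier with symbol $\varphi(s\xi)$. Define the multipliers
$$S=1-(1-\varphi_R)^2,\qquad Q=\varphi_{R_2}-\varphi_R,\qquad\mu=\Lambda^{-1}R_1^{-2}\min(1,R_1|\xi|)^{2+\gamma}.$$
Note that $S+Q^2=\varphi_{R_2}^2$. With $g=S(\chi\Delta v)$, set
\begin{align*}
\HH&=\int\chi^2F_\ve+\tfrac12\la\nabla V,(1-S)\nabla V\ra+\tfrac12\la U,(1-\varphi_{R_2}^2)U\ra-\tfrac12\la g,\chi\nabla F(v)\ra,\\
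d^2&=\|H\|^2-\|SH\|^2+\|\nabla U\|^2-\|\varphi_{R_2}\nabla U\|^2,\qquad b=\|QH\|,\\
Z&=\|\mu(\chi_1v)\|+R^\gamma\|\varphi_{R_2}\nabla U\| .
\end{align*}
Thus $\HH$ is the energy at high frequencies, $d^2$ is its dissipation, and $b\le d$. The last term of $\HH$ is very small and serves to remove the normal part of $h$. A bound on $Z$ says that there is no bubble of size near $R$.

\begin{lemma}\label{flux}
At almost every time at which $Z\le2$,
$$\frac{d\HH}{dt}\le-\frac12d^2+CR^{\delta/2}(1+\D),\qquad\|QV_t\|\le b+CR^\delta(1+\D).$$
\end{lemma}

\pf {\it Step 1: the energy identity.} Write $\Delta V=\chi\Delta v+q$. The first two terms of $\HH$ have derivative $\la g-H,V_t\ra-\la(1-S)q,V_t\ra$. By \eqref{out}, the second product is at most
$$\|(1-S)q\|_4\|V_t\|_{4/3}\les R^{1/2}(1+\D).$$
Since $\|\nabla F(v)\|\les\ve$, the last term of $\HH$ has derivative $-\frac12\la g,\nabla^2F(v)H\ra+O(\ve R^{-3}(1+\D))$; here the transport term is integrated by parts. Put
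$$\PP=I-\tfrac12\nabla^2F(v),\qquad U'=(1-\varphi_{R_2}^2)U,\qquad\bar u=\chi u-U'=k+\varphi_{R_2}^2U .$$
Using \eqref{Ueq} and $V_t=H-\chi u\cdot\nabla v$, we find
\begin{equation}\label{id}
\frac{d\HH}{dt}=-\|H\|^2-\|\nabla U\|^2+\|\varphi_{R_2}\nabla U\|^2+I_1+I_2-I_3+I_4+O\big(R^{1/2}(1+\D)\big),
\end{equation}
where
$$I_1=\la g,\PP H\ra,\quad I_2=\la\bar u\cdot\nabla v,H\ra,\quad I_3=\la g,\chi u\cdot\nabla v\ra,\quad I_4=\la U',f-\chi u\cdot\nabla u\ra .$$

Split $\chi_1v=\tv+z$, where $\tv=\varphi_{R_1}(\chi_1v)$. From $Z\le2$ we get
\begin{equation}\label{split}
\|z\|\le2\Lambda R_1^2\le2R^2,\qquad\|\nabla\tv\|_\infty+\|\tv\|_{H^{2+\gamma}}\les\Lambda R_1^{-\gamma}\le R^{-2\gamma}.
\end{equation}
The frequencies of $z$ are at least $1/R_1$, so $\|g-S(\chi\Delta\tv)\|_\infty=O(R^{10})$. Hence $\|g\|\les R^{-2\gamma}$, and $\|g\|_\infty\les R^{-1-\delta}$ by Bernstein's inequality.

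Next, $\chi u\cdot\nabla\tv$ has norm $O^*(1)\|u\|_{H^1}$ in $W^{1,4/3}\subset H^{1/2}$. Also $u\cdot\nabla z=\dv(u\otimes z)$, with $\|u\otimes z\|_{4/3}\les R^2\|u\|_4$. It follows that
$$\|S(\chi u\cdot\nabla v)-\chi u\cdot\nabla\tv\|+\|Q(\chi u\cdot\nabla v)\|=O^*(R^{1/2})(1+\sqrt\D).$$
This proves the second assertion of the lemma, and it gives
\begin{equation}\label{I3}
I_3=\la\chi^2u\cdot\nabla\tv,\Delta\tv\ra+O^*(R^{1/2})(1+\sqrt\D).
\end{equation}

We also have $\|\bar u\|_\infty\les R^{-2\gamma}+(1+\D)^{1/4}$, and $|\la\chi u,\chi u\cdot\nabla u\ra|\les\|u\|_3^3\les1+\sqrt\D$. So each $|I_j|$ is at most $CR^{-4\gamma}(1+\D)^{3/4}$. This proves the lemma if $\D\ge R^{-24\gamma}$. From now on we assume $\D\le R^{-24\gamma}$. Then Section 2 applies, and
$$|I_4|\le\|U'\|_4\|f-\chi u\cdot\nabla u\|_{4/3}=O^*(R^{1/2}).$$

\noindent{\it Step 2: estimates away from the bubbles.} Let $r=R^{1+\gamma}$ and $G=B_{7/2}\cap\{\vr\ge r\}$. For $j\le8$ let $G_j$ be the $(jr/20)$-neighborhood of $G$, and put $y_j=1+\|\nabla^2z\|_{L^2(G_j)}+\|n\|_{L^2(G_j)}$. By \eqref{crude}, $y_8=O^*(R^{-1})$. Since $r^{-2}\|z\|=O^*(1)$, the Gagliardo-Nirenberg inequality gives
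$$\|\nabla z\|^2_{L^4(G_{j-1})}\le O^*(R)\,y_j^{3/2}.$$
Now \eqref{nest} bounds $n$, and hence $\Delta z=h+n-\Delta\tv$, on $G_{j-2}$. The interior $H^2$ estimate yields $y_{j-3}\le O^*(1)+O^*(R)y_j^{3/2}$. Thus $y_5=O^*(R^{-1/2})$ and $y_2=O^*(1)$. Interpolating with $\|z\|\le2R^2$ and $\|\nu\|\les\ve$, we obtain
\begin{equation}\label{onG}
\|z\|_{L^\infty(G)}+\|\nu\|_{L^\infty(G)}+\|\nabla z\|_{L^2(G)}+\|\nabla z\|^2_{L^4(G)}=O^*(R).
\end{equation}
Below, $\psi_s$ is a cutoff function of $\{\vr\le s\}$ in $\{\vr<3s\}$ with $|\nabla^j\psi_s|\les s^{-j}$.

\smallskip
\noindent{\it Step 3: the term $I_1$.} Let $\PP_0(y)$ be the projection onto $T_{\Pi(y)}\N$, multiplied by a cutoff function equal to $1$ on the tubular neighborhood. Put $\tilde\PP=\PP_0(\tv)$. On $G$ we have $|\PP-\tilde\PP|=O^*(R)$ and $|\tilde\PP n|\le O^*(R)|n|$. Moreover $\|g\|_{L^2(\vr<r)}\les rR^{-1-\delta}\le R^\delta$. Hence $I_1=\la\tilde\PP g,H\ra+O(R^\delta\|H\|)$. Write
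$$g=SH+S\big((\chi-\psi_{R_1})n\big)+S(\psi_{R_1}n).$$
The commutator $[S,\tilde\PP]$ has norm $O^*(R)$ on $L^2$. So $\tilde\PP$ applied to the middle term is $O^*(R)$ in $L^2$.

For the last term, let $\phi=S\phi_0$ with $\|\phi_0\|=1$, so that $\|\nabla^j\phi\|_\infty\les R^{-1-j}$. By \eqref{split} and Bernstein's inequality, $\|\Delta\tv\|_{L^2(\vr<3R_1)}\les R_1\|\Delta\tv\|_\infty\les\Lambda$. Therefore
$$|\la\psi_{R_1}n,\phi\ra|=\big|\la\Delta\tv-h,\psi_{R_1}\phi\ra+\la z,\Delta(\psi_{R_1}\phi)\ra\big|\les(\Lambda+\|h\|)R_1/R .$$
As $|\tilde\PP|\le1$, we conclude that $I_1\le\frac12\|SH\|^2+\frac12\|H\|^2+CR^{\delta/2}(1+\D)$.

\smallskip
\noindent{\it Step 4: cancellation of $I_2$ and $I_3$.} Each component of $\{\vr<3r\}$ has diameter $O(r)$. Choose a point $x_c$ in it, and put $Y=\bar u-\psi_r(\bar u-\bar u(x_c))$ there. Elsewhere put $Y=\chi\bar u$. Then $\nabla Y=0$ outside $G$. Since $|\nabla\bar u|\les(1+\sqrt\D)/R_2$ in $B_{5/2}$,
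$$\|Y-\chi\bar u\|_\infty\les R^{\gamma-3\delta}(1+\sqrt\D),\qquad\|\nabla Y\|=O^*(1),\qquad\|Y-\chi^2u\|=O^*(R).$$
Let $\tilde\sigma=\nabla\tv\odot\nabla\tv-\frac12|\nabla\tv|^2\mathbb I_2$. By \eqref{onG} and $F_\ve=\frac12|\nu||n|$, we have $\|\sigma(v)-\tilde\sigma\|_{L^2(G)}=O^*(R)$. So, up to errors $O(R^\delta(1+\D))$, \eqref{stress} gives
$$I_2\simeq\la Y\cdot\nabla v,h\ra=-\int\sigma(v):\nabla Y\simeq-\int\tilde\sigma:\nabla Y=\la Y\cdot\nabla\tv,\Delta\tv\ra\simeq I_3 .$$
The last step uses \eqref{I3}. Inserting these estimates in \eqref{id} finishes the proof. \epf

Put $\theta=R^{30}$. We call a time \emph{$R$-good} if
$$d\le\Lambda,\qquad Z\le1,\qquad\|\Delta QV\|\le b+R^\delta,\qquad\dist\big(\HH-\tfrac12\|\nabla QV\|^2,\KK_\theta\big)\le R^{2+5\delta}.$$

\begin{lemma}\label{good}
A time at which $\D\le\Lambda$ and $\SC\cap[R^K,R^{1/K}]=\emptyset$ is $R$-good.
\end{lemma}

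\pf Clearly $d\les\Lambda^{1/2}$. Since $(1+\|h\|)^{-1}\in\SC$ exceeds $R$, it exceeds $R^{1/K}$. So Lemma \ref{neck} applies with $s_-=R^K$ and $s_+=R^{1/K}$, and $r=R^{40}$ is $\theta$-isolated. For $s\ge r/2$, the right side in that lemma is $O(s^{9/10}/s_+)$.

Let $\hat w$ be an $\N$-valued map which equals $w$ outside the disks of radius $2r$ about the clusters, and which is joined to a constant on each concentric disk of radius $3r/2$. On $\{s\le\vr\le2s\}$ with $s\le s_+$, H\"older's inequality bounds the $L^{7/4}$ norm of $\nabla^2\hat w$ by $Cs^{3/70}/s_+$. With \eqref{crude}, this gives
$$\|\hat w\|_{W^{2,7/4}(B_5)}\les R^{-1/K}.$$
Recall that $W^{2,7/4}\subset W^{1,14}\cap H^{3/2}\cap C^{1/2}$. By interpolation, $\|\nabla\nu\|_{L^2(\vr\ge r)}\les(\ve/r)^{1/2}$. Let $\hat\PP$ be the projection onto $T_{\hat w}\N$. Using \eqref{tau} outside the disks and Lemma \ref{neck} inside, we get on $B_5$
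\begin{equation}\label{hat}
\|v-\hat w\|+\|\nabla v-\nabla\hat w-1_{\{\vr\le r\}}\nabla v\|+\|\tau(\hat w)-\hat\PP h\|_1\les R^{20}.
\end{equation}
For $\chi_*=\chi$ or $\chi_1$ it follows that
\begin{equation}\label{dec}
\Delta(\chi_*v)=\hat\PP\chi_*h+a+a',\qquad\|a\|_{H^{1/2}}\les R^{-3/K}=R^{-\gamma},\qquad\|a'\|_{H^{-2}}\les R^{20}.
\end{equation}
Here $a=-\chi_*A(\hat w)(\nabla\hat w,\nabla\hat w)+2\nabla\chi_*\cdot\nabla\hat w+\hat w\Delta\chi_*$, which we estimate in $W^{1,4/3}$. At frequencies up to $R^{-5}$, the $L^2$ norm of $a'$ is $O(R^{10})$.

We have $\mu\le\Lambda^{-1}|\xi|^2\min(1,R_1|\xi|)^\gamma$. Use \eqref{dec} up to frequency $R^{-5}$, and $\|\nabla v\|\les1$ beyond. This gives $Z\les\Lambda^{-1/2}$, so $Z\le1$. After $\hat\PP$ is cut off outside $B_{9/2}$, the commutator $[Q,\hat\PP]$ has norm $O^*(R^{1/2})$. Hence \eqref{dec} also gives $\|\Delta QV\|\le b+O^*(R^{1/2})$.

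Finally, since $S+Q^2=\varphi_{R_2}^2$,
$$\HH-\tfrac12\|\nabla QV\|^2=\int\chi^2F_\ve+\tfrac12\la\nabla V,(1-\varphi_{R_2}^2)\nabla V\ra+O(\Lambda R_2^2).$$
By \eqref{crude}, $\int_{\{\vr>r\}}F_\ve\les\ve^2/r^2$. By \eqref{dec}, the frequencies up to $R^{-5}$ contribute $O(\Lambda R_2^2)$ to the second term. For the higher frequencies we use \eqref{hat}. The part of $\nabla(\chi\hat w)$ above $R^{-5}$ has norm $O^*(R^{5/2})$. The part of $1_{\{\vr\le r\}}\nabla v$ below $R^{-5}$ has norm $O(R^{-5}r)$. Altogether,
$$\HH-\tfrac12\|\nabla QV\|^2=\int_{\{\vr\le r\}}e+O(R^{2+11\delta/2}),$$
and the integral belongs to $\KK_\theta$. \epf

We now use the thinness of $\KK_\theta$. Put $\UU=1+\int_I\|U\|_\infty\,dt$, which is finite.

\begin{lemma}\label{hole}
$\displaystyle\int_{\{R\text{-good times}\}}d^{1/2}\,dt\le34\int_Ib^{1/2}\,dt+CR^{\delta/8}\,\UU$.
\end{lemma}

\pf For $R^{\delta/4}\le\eta\le\Lambda$, define on $L^2(\T^2)$
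$$J_\eta(\phi)=\inf_{\xi\in H^1}\big\{\tfrac12\|\nabla\xi\|^2+2\eta\|\phi-\xi\|\big\}.$$
This functional is $2\eta$-Lipschitz. By convexity, it equals $\frac12\|\nabla\phi\|^2$ when $\|\Delta\phi\|\le2\eta$. Let $\mathcal F=\HH-J_\eta(QV)$. When $Z\le2$, Lemma \ref{flux} and $b\le d$ give
\begin{align*}
\mathcal F'&\le-\tfrac12d^2+2\eta b+CR^{\delta/2}(1+\D)\\
&\le-\tfrac14d^2+4\eta^2\min(1,b/\eta)+CR^{\delta/2}(1+\D).
\end{align*}
By \eqref{Ueq}, \eqref{out} and Bernstein's inequality, at almost every time
$$|Z'|\les R_1^{-2}\|\chi_1v_t\|+R^\gamma R_2^{-2}\sqrt\D\les R^{-2-2\delta}\big(1+\sqrt\D+\|U\|_\infty\big).$$

By Theorem \ref{sard}, there is $\Theta\in C^1(\R)$ with $0\le\Theta'\le1$ and $0\le\Theta\les R^{2+4\delta}$, such that $\Theta'=1$ within distance $R^{2+5\delta}$ of $\KK_\theta$. Let $\zeta$ be a cutoff function which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Integrating the derivative of $\zeta(Z)\Theta(\mathcal F)$ over $I$, we obtain
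$$\int_I\zeta(Z)\Theta'(\mathcal F)\,d^2\le16\eta^2\int_I\min(1,b/\eta)+CR^{\delta/2}\,\UU .$$
At an $R$-good time with $b\le\eta$ we have $\|\Delta QV\|\le2\eta$, and so $\zeta(Z)\Theta'(\mathcal F)=1$. Counting the times with $b>\eta$ separately, we find
$$\big|\{t\text{ is }R\text{-good}:d>\eta\}\big|\le17\int_I\min(1,b/\eta)+C\eta^{-2}R^{\delta/2}\,\UU .$$
Now integrate against $\frac12\eta^{-1/2}d\eta$ over $[R^{\delta/4},\Lambda]$. \epf

\noindent{\bf Proof of Proposition \ref{prop}.} Let $d_m(t)$ be the $L^2$ norm of the part of $(H,\nabla U)$ with frequencies $|\xi|\ge2^m$. The function $\mathcal Y(m)=\int_Id_m^{1/2}\,dt$ is bounded and nonincreasing. Put
$$K_1=K^{8(N^2+1)},\qquad J=\Big\lfloor\frac{\log K_1}{\log(1+4\delta)}\Big\rfloor .$$
It is essential that $K_1$ does not depend on $\delta$.

Let $m$ be large in terms of $\delta$, with $\ve\le2^{-KK_1m}$. We apply Lemma \ref{hole} at the scales $R=2^{-m(1+4\delta)^j}$, $0\le j<J$. For each of them $d\ge d_{2K_1m}$. The corresponding multipliers $Q$ have disjoint supports in $\{|\xi|\ge2^m\}$, so the quantities $b=b_j$ satisfy $\sum_jb_j^{1/2}\le J^{3/4}d_m^{1/2}$.

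Consider a time with $\D\le2^{\delta m/2}$. The set $\SC$ has at most $N^2+1$ elements, and each lies in $[R^K,R^{1/K}]$ for at most $1+2\log K/\log(1+4\delta)$ of our scales. By Lemma \ref{good}, this time is good for at least $J/2$ of the scales. The remaining times contribute $O(2^{-3\delta m/8})$ to $\mathcal Y$. Summing over $j$ gives
$$\mathcal Y(2K_1m)\le68J^{-1/4}\mathcal Y(m)+C_\delta2^{-\delta m/8}\,\UU .$$
Given $\alpha$, choose $\delta$ so small that $68J^{-1/4}\le\frac12(2K_1)^{-\alpha}$. Iteration and monotonicity give
$$\mathcal Y(m)\le C_\alpha m^{-\alpha}\,\UU\qquad\text{for }1\le m\le m_\ve:=2\log_2(1/\ve),$$
where $m_0=\infty$.

For integers $m\ge1$ let $q_m=\|(\varphi_{2^{-m-1}}-\varphi_{2^{-m}})U\|_\infty$. Then $q_m\les d_m$, so $\int_Iq_m^2\les1$. For $m\le m_\ve$, H\"older's inequality gives
$$\int_Iq_m\le C_\alpha(m^{-\alpha}\UU)^{2/3}.$$
For $m>m_\ve$ we use $\|(\nabla v)^TH\|_{4/3}\les(1+\|h\|+\ve^{-1})^{1/2}\|h\|$. Duhamel's formula for \eqref{Ueq} then gives
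$$\int_Iq_m\les2^{-m/2}(1+\ve^{-1/2})\les2^{-m/4}.$$
Summing over $m$ with $\alpha=2$, we get $\UU\les\UU^{2/3}$. Thus $\UU\les1$.

It follows that $\|q_m\|_{L^1(I)}$ decays faster than every power of $m$. By interpolation, so does $\|q_m\|_{L^p(I)}$ for $p<2$. Since $[U]_{\alpha,B_1}\les1+\sum_mm^\alpha q_m$ and $u=U+k$ in $B_1$, the proposition is proved. \epf

\section{Partial regularity of Ginzburg-Landau limits}

In this section we prove Theorems \ref{vel} and \ref{main}. We start with a local energy inequality in the setting of \eqref{Ueq}, without assuming \eqref{ann}. For $0\le\phi\in C_0^\infty(B_2)$,
$$\frac d{dt}\int\phi e=-\int(\phi h+\nabla\phi\cdot\nabla v)\cdot(h-u\cdot\nabla v).$$
Add \eqref{Ueq} tested with $\phi U$. The two coupling terms combine to $\int\phi\,(k\cdot\nabla v)\cdot h=O(\sqrt\D)$. The convection term is $O(1+\sqrt\D)$, as we see by writing $\nabla u=\nabla U+\nabla k$. The terms with $\pi$ and $f$ are $O(\sqrt\D\,\|U\|_4)$. Hence
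\begin{equation}\label{lei}
\frac d{dt}\int\phi\big(e+\tfrac12|U|^2\big)\le C_\phi\Big(\|u\|_{L^\infty(B_2)}+(1+\D)^{3/4}\Big).
\end{equation}

\noindent{\bf Proof of Theorem \ref{vel}.} The rescaling $(\rho u(\rho x,\rho^2t),v(\rho x,\rho^2t))$ preserves \eqref{GL} and \eqref{E0}, with $\ve$ replaced by $\ve/\rho$.

Consider first a solution in $B_6\times I$, $|I|\le1$. Let $\rho_j=100^{-j}$ for $1\le j\le j_0$, and take cutoff functions $\phi_j$ of $B_{6\rho_j}\setminus B_{\rho_j}$ with disjoint supports. If $j_0=j_0(\N,E_0)$ is large, then at each time $\int\phi_j(e+\frac12|U|^2)\le\kappa_0/2$ for some $j$. Put $\rho_*=\rho_{j_0}$. By \eqref{lei}, we can divide $I$ into at most $C(1+\int_I\|u\|_{L^\infty(B_2)})$ intervals of length at most $\rho_*^2$, on each of which one of the annuli has energy at most $\kappa_0$ throughout. Proposition \ref{prop} applies on each interval after rescaling, and so
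\begin{equation}\label{loc2}
\int_I[u]^p_{\alpha,B_{\rho_*}}\le C\Big(1+\int_I\|u\|_{L^\infty(B_2)}\Big).
\end{equation}

In the general case, shrink $\Omega$ and the time interval slightly, so that $u$ is bounded. Put $\rho=\rho(x)=\frac1{10}\min(1,\dist(x,\partial\Omega))$ and
$$M=\sup_x\int\big(\rho\|u\|_{L^\infty(B_{\rho_*\rho}(x))}\big)^p\,dt<\infty .$$
Rescale \eqref{loc2} to $B_{6\rho}(x)$ and sum over time intervals of length $\rho^2$. This bounds the integral above by $C(1+\int\rho\|u\|_{L^\infty(B_{2\rho}(x))}\,dt)$. The disk $B_{2\rho}(x)$ is covered by boundedly many disks $B_{\rho_*\rho(y)}(y)$ with $\rho(y)$ comparable to $\rho(x)$. Hence $M\le C(1+M^{1/p})$, and $M\le C$. The theorem follows from \eqref{loc2} by covering $\Omega'$. \epf

We need one standard regularity statement; compare the small energy lemma of \cite{LLW}.

\begin{lemma}\label{serrin}
Let $(u,v)$ solve \eqref{GL} in $B_r\times(t_1,t_2)$, with $v$ bounded and $u,\nabla v\in L^\infty_tL^2_x\cap L^4_{t,x}$. Then all spatial derivatives of $u$ and $v$ are bounded in $B_{r/2}\times(t_1',t_2)$ for every $t_1'>t_1$.
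\end{lemma}

\pf Let $W=(u,\nabla v)$ and $\ve=0$. On a backward parabolic cylinder $P_\rho$, write $W=W_1+W_2$, where $W_1$ solves the Stokes and heat equations in the plane with the quadratic terms restricted to $P_\rho$. Then $|W_1|\les\mathcal I(1_{P_\rho}|W|^2)$, where $\mathcal I$ is the parabolic Riesz potential of order one. The director part of $W_2$ is caloric. Its velocity part is divergence-free and has caloric curl. Hence, for $\lambda\le1/2$,
$$\|W\|_{L^4(P_{\lambda\rho})}\le C\big(\lambda^{1/2}+\|W\|_{L^4(P_\rho)}\big)\|W\|_{L^4(P_\rho)}.$$
Iteration gives $\int_{P_\rho}|W|^4\le C\rho$ locally. Adams' inequality \cite{A} then gives $W\in L^6$ locally. The same decomposition gives $W\in L^{12}$, then boundedness, and then bounds for the spatial derivatives one after another. For fixed $\ve>0$, the term $n$ is a smooth bounded function of $v$ and does not affect the argument. \epf

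\noindent{\bf Proof of Theorem \ref{main}.} Part (iii) follows from Theorem \ref{vel} and the convergence in $L^2_{\rm loc}$. Let $e^k$ be the energy density of $v^k$. Choose a countable dense set of times $s$ at which the bound \eqref{E0} holds for all $k$. Pass to a subsequence such that $(e^k+|u^k|^2)(s)\,dx\rightharpoonup\mu_s$ for each of these times. Each $\mu_s$ has mass at most $E_0$.

Let $\Sigma$ be the complement of the set of points that have a neighborhood $B_r(x)\times I$ in $\Omega\times(0,T]$ with
\begin{equation}\label{reg}
\limsup_{k\to\infty}\ \sup_{t\in I,\ t<T}\int_{B_r(x)}e^k(t)<\kappa_0 .
\end{equation}
Clearly $\Sigma$ is closed. Fix $x\in\Omega$. Theorem \ref{vel} with $p=3/2$ and the rescaled inequality \eqref{lei} give, for small $r$ and $s<t'<T$,
$$\int_{B_r(x)}e^k(t')\le\int_{B_{2r}(x)}(e^k+|u^k|^2)(s)+C_xr^2+C_{x,r}(t'-s)^{1/4},$$
uniformly in $k$. So if $(x,t)\in\Sigma$ and $r$ is small, then $\mu_s(\overline{B_{2r}(x)})\ge\kappa_0/2$ for all the chosen times $s<t$ close enough to $t$. Given finitely many points of $\Sigma_t$, we can use disjoint disks and one common $s$. Hence $\#\Sigma_t\le2E_0/\kappa_0$, which is (i).

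Now suppose \eqref{reg} holds. By Lemma \ref{loc} and the remark after \eqref{small}, rescaled to $B_r(x)$, both $\nabla^2v^k$ and $n^k$ are bounded in $L^2(B_{r/4}(x)\times I)$. Since $v^k_t$ is bounded in $L^{4/3}$, the Aubin-Lions lemma gives $\nabla v^k\to\nabla v$ in $L^2$ there. We have $F_{\ve_k}=\ve_k^2|n^k|^2/4$ outside a set of times of measure $O(\ve_k^2)$, so $F_{\ve_k}\to0$ in $L^1$.

The weak limit of $n^k$ is normal to $\N$ at $v$, while $v_t+u\cdot\nabla v$ is tangent. This limit is therefore $-A(v)(\nabla v,\nabla v)$, and $(u,v)$ solves \eqref{EL} in the cylinder. By Ladyzhenskaya's inequality, $u$ and $\nabla v$ lie in $L^4$ there. Lemma \ref{serrin} completes the proof of (ii). \epf

\end{document}
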